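\documentclass[12pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{tikz}
\usepackage{titlesec}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{problem}{Problem}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}

\newcommand{\K}{\mathbb{K}}
\newcommand{\klein}{\mathbb{Z}_2\times\mathbb{Z}_2}

\titleformat*{\paragraph}{\itshape}

\begin{document}

\title{Strictly critical snarks with cyclic connectivity 6\\ of every even order from 132}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A snark is critical if it becomes $3$-edge-colourable whenever two adjacent vertices are deleted. It is strictly critical if it is critical and yet remains uncolourable after the deletion of some two non-adjacent vertices. Mazák, Rajník, and Škoviera proved that cyclically $6$-connected strictly critical snarks exist for all even orders $n\ge 342$. Their smallest example has $306$ vertices, and they asked whether a smaller one exists. We construct such snarks for all even orders $n\ge 132$. The snark of order $132$ is assembled entirely from pieces of the Petersen graph, and all steps of the construction can be checked by hand.
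\end{abstract}

\section{Introduction}

A \emph{snark} is a connected cubic graph whose edges cannot be properly coloured with three colours. Two distinct vertices of a snark form a \emph{removable} pair if their deletion leaves a graph that is still not $3$-edge-colourable. A snark is \emph{critical} if no pair of adjacent vertices is removable, and \emph{bicritical} if no pair at all is removable. Both notions come from the work of Nedela and Škoviera \cite{NS} on reductions of snarks. Critical snarks that are not bicritical are called \emph{strictly critical}.

The orders of strictly critical snarks are known: they are the even integers $n\ge 32$ (see Chladný and Škoviera \cite{CS} and the account in \cite{MRS}). The question becomes harder when high cyclic connectivity is required. Grünewald and Steffen \cite{GS} found an infinite family of cyclically $5$-connected examples, and the smallest cyclically $5$-connected examples, of order $36$, are analysed in \cite{Morphology}. The case of cyclic connectivity $6$, raised in \cite[Problem~6.3]{CS}, was settled by Mazák, Rajník, and Škoviera.

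\begin{theorem}[\cite{MRS}]\label{thm:old}
Cyclically $6$-connected strictly critical snarks exist for all even orders $n\ge 342$, and also for some smaller orders, the least of which is $306$.
\end{theorem}

To our knowledge these bounds have not been improved since. They are obtained by superposition along a cycle of length at least $15$ in a small strictly critical snark, at the cost of $18$ new vertices for each edge of the cycle. The colouring properties and the connectivity of the resulting graphs are partly verified by a computer. The authors of \cite{MRS} ask whether an order below $306$ is possible. The following theorem answers this question and lowers the bound of Theorem~\ref{thm:old}.

\begin{theorem}\label{thm:main}
For every even $n\ge 132$ there is a strictly critical snark of order $n$ with cyclic connectivity $6$.
\end{theorem}

We do not know whether $132$ is the least possible order. There is, however, little room between $132$ and a long-standing barrier. Apart from the Isaacs snarks, which are bicritical, the smallest cyclically $6$-connected snark known to us is Kochol's snark of order $118$ \cite{Kochol118}, and finding a smaller one is a recorded open problem (see \cite[Section~3]{GZ}). For a further comparison, hypohamiltonian, and hence bicritical, snarks with cyclic connectivity $6$ were constructed in \cite{MS} for all even orders $n\ge166$.

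Our starting point is a structure described in \cite[Section~7]{Morphology} and \cite[Section~3]{MRS}. It consists of a hexagon and three arms, each of which forces two edges leaving opposite vertices of the hexagon to have different colours. Each of those arms is attached by five edges, so the structure cannot be cyclically $6$-connected. We design arms attached by six edges. The main tool is a multipole that we call a \emph{fork}: if its two input edges have equal colours, then so do the edges in each of its two output pairs. Forks rest on the same principle as the dot product \cite{Isaacs}. The idea of combining copies of the Petersen graph so that the points of attachment destroy their $5$-cycles goes back to Kochol \cite{Kochol}.

The building blocks are introduced in Section~\ref{sec:blocks}. In Section~\ref{sec:main} we put them together and prove Theorem~\ref{thm:main}.

\section{Preliminaries}

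\subsubsection*{Basics}

A cubic graph is \emph{cyclically $k$-connected} if at least $k$ edges have to be deleted in order to separate two of its cycles. The largest such $k$ is its \emph{cyclic connectivity}.

We denote the Petersen graph by $P$. For odd $k\ge5$, the \emph{Isaacs snark} $J_k$ \cite{Isaacs} consists of $k$ claws, the $i$-th with centre $w_i$ and leaves $x_i,y_i,z_i$, together with the edges $x_ix_{i+1}$, $y_iy_{i+1}$, $z_iz_{i+1}$ for $1\le i<k$ and the edges $x_kx_1$, $y_kz_1$, $z_ky_1$. The \emph{Blanuša snarks} are the two graphs of order $18$ that arise as a dot product of two copies of $P$. We use the known fact that $P$, both Blanuša snarks, and all the graphs $J_k$ are bicritical snarks of girth at least $5$ (see \cite{Steffen} and \cite[Sections~1 and~2]{GZ}).

\subsubsection*{Multipoles}

Our terminology mostly follows \cite{Morphology,MRS}. A \emph{multipole} has two kinds of edges: \emph{links}, which join two vertices, and \emph{dangling edges}, which are incident with only one vertex. Every vertex is incident with three edges. In this paper a \emph{connector} is an ordered pair of dangling edges, and a \emph{$(2,2,2)$-pole} is a multipole with six dangling edges divided into three connectors. A \emph{junction} of two connectors joins their edges in pairs, producing two links. To \emph{close} a connector means to join its two edges to each other.

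If $t$ is a vertex of a multipole $M$, then $M-t$ arises by deleting $t$ and the dangling edges at $t$; the links at $t$ become dangling. If $uv$ is an edge of a cubic graph $L$, then $L-[u,v]$ arises by deleting $u$, $v$, and $uv$. It has two connectors, formed by the remaining edges at $u$ and at $v$, respectively.

For a set $X$ of vertices of a multipole or a cubic graph, $\delta(X)$ denotes the number of edges with exactly one end in $X$, dangling edges included. If $X$ induces a forest with $m$ components, then $\delta(X)=|X|+2m$.

\begin{definition}
A $(2,2,2)$-pole is \emph{solid} if
\begin{enumerate}
\item[(S1)] $\delta(X)\ge6$ for every vertex set $X$ that contains a cycle, and
\item[(S2)] the two edges of each connector are incident with vertices at distance at least $3$.
\end{enumerate}
\end{definition}

Thus every non-empty set $X$ of vertices of a solid $(2,2,2)$-pole satisfies
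\begin{equation}\label{eq:solid}
\delta(X)\ge\min\{6,|X|+2\}.
\end{equation}

\subsubsection*{Colourings and flows}

Let $\K=\{a,b,c\}$ be the set of non-zero elements of $\klein$; we call them \emph{colours}. A \emph{flow} on a multipole or a cubic graph assigns elements of $\klein$ to the edges so that the sum at each vertex is $0$. A \emph{colouring} is a flow with no zero value, which is the same as a proper $3$-edge-colouring. For an edge $f$, an \emph{$f$-colouring} is a flow that vanishes on $f$ and on no other edge. Every permutation of $\K$ is an automorphism of $\klein$, so colours may be permuted in colourings as well as in $f$-colourings.

The \emph{state} of a connector is the ordered pair of values on its edges, and the \emph{flow through} the connector is the sum of these two values. A connector in a state $(p,p)$ with $p\in\K$ is \emph{monochromatic}. The values on all dangling edges of a multipole sum to $0$. In particular, $P-t$ is uncolourable for each vertex $t$, because its three dangling edges would receive distinct colours and we would obtain a colouring of $P$.

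\begin{lemma}[{\cite[Section~3]{CS}}]\label{lem:iso}
Let $uv$ be an edge of a critical snark $L$. In every colouring of $L-[u,v]$ both connectors are monochromatic. For all $p,q\in\K$ there is a colouring in which their states are $(p,p)$ and $(q,q)$, respectively.
\end{lemma}

It follows that a critical snark has an $f$-colouring for every edge $f$. Conversely, an $f$-colouring with $f=uv$ restricts to a colouring of the graph left after deleting $u$ and $v$. Hence \emph{a snark is critical if and only if it has an $f$-colouring for every edge $f$.}

\section{Three kinds of solid $(2,2,2)$-poles}\label{sec:blocks}

\subsubsection*{The hexagon}

Let $H$ be the $6$-cycle $h_1h_2\dots h_6$ with a dangling edge $d_i$ at each $h_i$ and with the connectors $D_i=(d_i,d_{i+3})$ for $i\in\{1,2,3\}$. Clearly, $H$ is solid. If we attach each connector to a new vertex and join the three new vertices to a fourth one, we obtain $P$. Part (i) of the next lemma is well known; see \cite[Section~5.4]{Morphology}.

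\begin{lemma}\label{lem:H}
The multipole $H$ has the following properties.
\begin{enumerate}
\item[\rm(i)] In every colouring some connector is monochromatic.
\item[\rm(ii)] For every edge $f$ there is an $f$-colouring in which the flows through the connectors are $a$, $b$, $c$ in some order.
\item[\rm(iii)] For every $r\in\K$ there is a colouring in which $D_1$ has state $(r,r)$ and both $D_2$ and $D_3$ have state $(b,c)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A colouring violating (i) would extend to $P$. For (ii), restrict an $f$-colouring of $P$ to $H$. For (iii), colour the links $h_1h_2,h_2h_3,\dots,h_6h_1$ with $p$, $p+b$, $p$, $q$, $q+c$, $q$, where $(p,q)$ equals $(c,b)$, $(c,a)$, or $(a,b)$ according as $r$ equals $a$, $b$, or $c$.
\end{proof}

\subsubsection*{The subdivided tetrahedron}

Take the complete graph on the \emph{branch vertices} $1,2,3,4$, subdivide each edge $ij$ with a vertex $s_{ij}$, and attach a dangling edge $e_{ij}$ to $s_{ij}$. The resulting multipole, with the connectors $(e_{12},e_{34})$, $(e_{13},e_{24})$, and $(e_{14},e_{23})$, is denoted by $N$. It has $10$ vertices, and closing all its connectors yields $P$. The symmetric group $S_4$ acts on $N$ and preserves the partition into connectors.

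\begin{lemma}\label{lem:N}
The multipole $N$ is solid and has the following properties.
\begin{enumerate}
\item[\rm(i)] If $t$ is incident with an edge of one connector, then $N-t$ has no colouring in which the other two connectors are monochromatic.
\item[\rm(ii)] For every link $f$ there is an $f$-colouring in which all three connectors are monochromatic.
\item[\rm(iii)] Every assignment to the dangling edges that uses each colour twice, and under which not all connectors are monochromatic, extends to a colouring.
\item[\rm(iv)] Let $g,p\in\K$. Give one connector the state $(0,g)$ or $(g,0)$, give another one the state $(p,p)$, and give the third one the two colours different from $g$ in either order. This assignment extends to a flow that is non-zero on all links.
\end{enumerate}
\end{lemma}

\begin{proof}
The two edges of each connector are incident with vertices at distance $4$. Let $X$ contain a cycle and let $m$ be the number of branch vertices in $X$, so that $m\in\{3,4\}$. The branch vertices alone have $\delta=3m$. Adding a vertex $s_{ij}$ decreases $\delta$ by $1$ if $i,j\in X$ and increases it otherwise. Hence $\delta(X)\ge 3m-\binom m2=6$, and $N$ is solid.

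A colouring violating (i) would give a colouring of $P-t$, and (ii) follows from the criticality of $P$. For the rest we use the four flows below. The column of a branch vertex $i$ lists the colours of the links from $i$ to the vertices $s_{ij}$, in increasing order of $j$.
\[
\begin{array}{cccc|ccc}
1&2&3&4&(e_{12},e_{34})&(e_{13},e_{24})&(e_{14},e_{23})\\ \hline
bac&cba&cab&abc&(a,a)&(b,c)&(b,c)\\
cab&bac&bca&cab&(a,c)&(c,b)&(a,b)\\
abc&abc&acb&bac&(0,a)&(c,b)&(a,a)\\
abc&acb&cba&bac&(0,b)&(a,c)&(a,a)
\end{array}
\]

Up to a permutation of colours, an assignment in (iii) is a partition of the six dangling edges into three pairs, other than the partition into connectors. There are $14$ such partitions. The partitions given by the first two rows have stabilisers $\langle(12),(34)\rangle$ and $\langle(123)\rangle$ in $S_4$. Their orbits have sizes $6$ and $8$, so they cover all $14$ partitions.

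In (iv) we may assume that $(g,p)$ is $(a,a)$ or $(b,a)$, as in the last two rows. In either case there are $6\cdot2\cdot2=24$ assignments: we choose the zero edge, the monochromatic connector, and the order of colours in the remaining connector. An element of $S_4$ that preserves the assignment in the table fixes $e_{12}$ and $e_{13}$, and so it is the identity. Hence the $24$ assignments form a single orbit.
\end{proof}

Note that (iii) applies whenever the dangling edges are coloured so that the flows through the connectors are $a$, $b$, $c$ in some order. It also applies when one connector has state $(s,s)$ and the flow through each of the other two is $s$.

\subsubsection*{Forks}

\begin{definition}
Let $L$ be a critical snark of girth at least $5$, let $uv$ be an edge of $L$, and let $e$ be an edge incident with neither $u$ nor $v$. The $(2,2,2)$-pole obtained from $L-[u,v]$ by cutting $e$ into two dangling edges is called a \emph{fork}. The two halves of $e$ form its \emph{input} $I$, and the two connectors of $L-[u,v]$ are its \emph{outputs} $O_1$ and $O_2$.
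\end{definition}

The assumption on girth guarantees that every fork satisfies (S2).

\begin{lemma}\label{lem:fork}
Every fork has the following properties.
\begin{enumerate}
\item[\rm(i)] If the input is monochromatic in a colouring, then so are both outputs.
\item[\rm(ii)] For all $p,q\in\K$ there is a colouring in which the input is monochromatic and the outputs have states $(p,p)$ and $(q,q)$.
\item[\rm(iii)] For every edge $f$ outside the input and every $s\in\K$ there is an $f$-colouring in which the input is monochromatic and the flow through each output is $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Colourings with a monochromatic input correspond to colourings of $L-[u,v]$, so (i) and (ii) follow from Lemma~\ref{lem:iso}. For (iii), take an $f$-colouring of $L$ and permute the colours so that $uv$ receives $s$.
\end{proof}

We also need some control over the flows that are non-zero through the input. The second condition below plays a role similar to that of essential pairs of edges in \cite{CS}.

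\begin{definition}
A fork is \emph{good} if it is solid and satisfies the following two conditions.
\begin{enumerate}
\item[(G1)] For any two distinct $s_1,s_2\in\klein$ there is a colouring in which the flows through $O_1$ and $O_2$ are $s_1$ and $s_2$, respectively.
\item[(G2)] For each of the two edges $f$ of the input there is an $f$-colouring with non-zero flow through both outputs.
\end{enumerate}
\end{definition}

Since colours can be permuted, it suffices to check (G1) in three cases: one with $s_1=0$, one with $s_2=0$, and one with both values non-zero.

\begin{lemma}\label{lem:good}
Let $p,q,s_1,s_2\in\klein$ satisfy $p+q=s_1+s_2\ne0$, and let at most one of these four elements be zero. Then every good fork has a flow, non-zero on all edges outside the input, in which the input has state $(p,q)$ and the flows through $O_1$ and $O_2$ are $s_1$ and $s_2$.
\end{lemma}

\begin{proof}
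If $p=0$ or $q=0$, use (G2) and permute the colours. Otherwise, (G1) provides a colouring with the required flows through the outputs and with the input in state $(p,q)$ or $(q,p)$. It remains to show that the state of the input can be reversed.

If $s_1=0$ or $s_2=0$, interchange $p$ and $q$ on all edges; this fixes $s_1$ and $s_2$. If both are non-zero, consider the path with colours alternating between $p$ and $q$ that starts with the first edge of the input. It ends with another dangling edge. Switch the two colours along this path. If the path ended in an output, the input would become monochromatic while the flow through the other output would remain non-zero, contrary to Lemma~\ref{lem:fork}(i). So the path ends with the second edge of the input, and the switch has the required effect.
\end{proof}

We now present the good forks used in the construction. Let $T$ be the tree with links $mm'$, $mq_1$, $mq_2$, $m'q_3$, $m'q_4$ and with two dangling edges $o_i$ and $n_i$ at each $q_i$. Join the pairs $(n_1,n_4)$ and $(n_2,n_3)$ to two connectors of a copy of $N$. Let $I$ be the third connector of $N$, and put $O_1=(o_1,o_3)$ and $O_2=(o_2,o_4)$. We denote the resulting $(2,2,2)$-pole by $B$.

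The tree $T$ arises from $P$, viewed as $N$ with closed connectors, by deleting $s_{13}$, $s_{24}$, $s_{14}$, and $s_{23}$. Therefore, if we close $I$ and attach $O_1$ and $O_2$ to two new adjacent vertices, we obtain a dot product of two Petersen graphs. Thus $B$ is a fork that comes from a Blanuša snark.

\begin{lemma}\label{lem:B}
The fork $B$ is good and has $16$ vertices.
\end{lemma}

\begin{proof}
Let $X$ be a vertex set containing a cycle, and let $X_N$ and $X_T$ be its parts in $N$ and in $T$. An edge counted in $\delta(X_N)$ is either counted in $\delta(X)$ as well, or it is an edge $n_i$ with $q_i\in X$, in which case $o_i$ is counted in $\delta(X)$. Hence $\delta(X)\ge\delta(X_N)$, and by \eqref{eq:solid} we may assume that $|X_N|\le3$. The cycle then meets both $N$ and $T$. The vertices $s_{ij}$ are pairwise non-adjacent, and so are the vertices $q_i$. It follows that $X_N$ is a path on three vertices, that $|X_T|\ge3$, and that exactly two edges join $X_N$ to $X_T$. Thus $\delta(X)\ge5+5-4=6$, and $B$ is solid.

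Colour $mm'$ with $c$, the links $mq_1$ and $m'q_3$ with $a$, and the links $mq_2$ and $m'q_4$ with $b$. Each row of the following table extends this to a colouring of $T$ and prescribes a state of $I$.
\[
\begin{array}{cc|cc|c}
(o_1,o_3)&(o_2,o_4)&(n_1,n_4)&(n_2,n_3)&I\\ \hline
(c,b)&(c,a)&(b,c)&(a,c)&(a,b)\\
(c,c)&(c,a)&(b,c)&(a,b)&(a,c)\\
(c,b)&(c,c)&(b,a)&(a,c)&(b,c)\\
(c,b)&(a,c)&(b,a)&(c,c)&(0,c)\text{ or }(c,0)
\end{array}
\]
The first three rows extend to $N$ by Lemma~\ref{lem:N}(iii) and give (G1). The last row extends by Lemma~\ref{lem:N}(iv) and gives (G2).
\end{proof}

For odd $k\ge5$, let $B_k$ be the fork obtained from $J_k$ with $u=w_3$, $v=y_3$, and $e=x_kx_1$.

\begin{lemma}\label{lem:Bk}
For every odd $k\ge5$, the fork $B_k$ is good and has $4k-2$ vertices.
\end{lemma}

\begin{proof}
We first recall why an edge cut of size at most $5$ separates two cycles of $J_k$ only when $k=5$ and one side of the cut is $\{x_1,\dots,x_5\}$. Let $Z$ be one side of such a cut, and let $\ell_i$ be the number of leaves of the $i$-th claw that lie in $Z$. At least $|\ell_i-\ell_{i+1}|$ edges between two consecutive claws belong to the cut. So the values $0$ and $3$ cannot both occur, and by exchanging the sides we may assume that $\ell_i\le2$ for all $i$.

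Suppose that $\ell_j=0$ for some $j$. A cycle in $Z$ then avoids the $j$-th claw. List the other claws in cyclic order, starting after the $j$-th. The first and the last claw met by the cycle are distinct, and in each of them the cycle passes through the centre and two leaves. Each of these two claws contains an edge of the cut. At least four more edges of the cut lie between claws, because $\ell_i$ rises from $0$ to $2$ and returns to $0$. This is a contradiction. Hence $\ell_i\in\{1,2\}$ for all $i$, and every claw contains an edge of the cut. It follows that $k=5$, each claw contains exactly one edge of the cut, and no other edge is in the cut. The cut therefore consists of the five edges $w_ix_i$, as claimed.

Now suppose that a set $X$ contains a cycle of $B_k$ and has $\delta(X)\le5$ in $B_k$. Its complement $Y$ in $J_k$ contains $w_3$ and $y_3$, and $\delta(Y)\le5$ in $J_k$. Neither $X$ nor $Y$ equals $\{x_1,\dots,x_k\}$, a set that contains no cycle of $B_k$. By the above, $Y$ induces a forest, and hence a path on two or three vertices. Then $\delta(Y)\ge4$ and $x_1,x_k\in X$. Both halves of $e$ contribute to $\delta(X)$ in $B_k$, so $\delta(X)\ge6$, a contradiction. Thus $B_k$ is solid.

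We describe a flow on $B_k$ by triples $\tau_0,\dots,\tau_k$. The triple $\tau_{i-1}$ lists the values on the edges that enter $x_i,y_i,z_i$ from the previous claw, and $\tau_i$ lists the values on the edges that leave them towards the next claw; edges cut in forming $B_k$ are included. The input carries the first entries of $\tau_0$ and $\tau_k$, and the last two entries of $\tau_k$ must be those of $\tau_0$ in reverse order. For $i\ne3$, the triple $\tau_{i-1}+\tau_i$ gives the values at $w_i$, so it must be a permutation of $abc$. The output $O_1$ carries the first and the last entry of $\tau_2+\tau_3$, and $O_2$ carries the middle entries of $\tau_2$ and $\tau_3$. For $k=5$ the following rows establish (G1) and (G2).
\[
\begin{array}{cccccc|ccc}
\tau_0&\tau_1&\tau_2&\tau_3&\tau_4&\tau_5&I&O_1&O_2\\ \hline
abc&bca&abc&bcb&caa&bcb&(a,b)&(c,a)&(b,c)\\
abc&bca&cab&bbc&caa&bcb&(a,b)&(a,a)&(a,b)\\
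abc&bca&abc&cbb&aac&bcb&(a,b)&(b,a)&(b,b)\\
0bc&cca&abb&bac&cba&acb&(0,a)&(c,a)&(b,a)\\
acb&cba&bac&abb&cca&0bc&(a,0)&(c,a)&(a,b)
\end{array}
\]
For $k>5$, replace the pair $\tau_3,\tau_4$ in each row with $(k-3)/2$ consecutive copies of this pair.
\end{proof}

\section{Cyclically 6-connected strictly critical snarks}\label{sec:main}

Take the hexagon $H$, three copies $N_1,N_2,N_3$ of $N$, and six good forks $A_i,A_i'$ for $i\in\{1,2,3\}$. We call these ten multipoles \emph{blocks}. For each $i$, taken modulo $3$, perform the following five junctions:
\begin{center}
\begin{tabular}{cl}
$\alpha_i$ & joins the connector $D_i$ of $H$ to the input of $A_i$,\\
$\beta_i$ & joins the first output of $A_i$ to a connector of $N_i$,\\
$\gamma_i$ & joins the second output of $A_i$ to the input of $A_i'$,\\
$\lambda_i$ & joins the first output of $A_i'$ to a connector of $N_i$,\\
$\rho_i$ & joins the second output of $A_i'$ to a connector of $N_{i+1}$.
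\end{tabular}
\end{center}
Each connector is used once, and the two edges in each junction may be matched in either way. Throughout this section, $G$ denotes any cubic graph obtained in this manner. We use the name of a junction also for the pair of edges that it creates.

The blocks and the junctions are the vertices and the edges of a cubic graph $\Gamma$, shown in Figure~\ref{fig:G}. It arises from $K_4$ by replacing three vertices with triangles, so it is simple and $3$-edge-connected. The three triangles are the arms mentioned in the introduction.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[blk/.style={circle,draw,fill=white,minimum size=8mm,inner sep=0pt},
 jn/.style={double,double distance=1.5pt},
 lb/.style={fill=white,inner sep=1.5pt,font=\small}]
\node[blk] (H) at (0,0) {$H$};
\foreach \i/\t in {1/90,2/210,3/330}{
  \node[blk] (A\i) at (\t:1.9) {$A_{\i}$};
  \node[blk] (N\i) at (\t-22:3.8) {$N_{\i}$};
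  \node[blk] (F\i) at (\t+22:3.8) {$A'_{\i}$};
  \draw[jn] (H) -- node[lb] {$\alpha_{\i}$} (A\i);
  \draw[jn] (A\i) -- node[lb] {$\beta_{\i}$} (N\i);
  \draw[jn] (A\i) -- node[lb] {$\gamma_{\i}$} (F\i);
  \draw[jn] (F\i) -- node[lb] {$\lambda_{\i}$} (N\i);
}
\draw[jn] (F1) -- node[lb] {$\rho_1$} (N2);
\draw[jn] (F2) -- node[lb] {$\rho_2$} (N3);
\draw[jn] (F3) -- node[lb] {$\rho_3$} (N1);
\end{tikzpicture}
\caption{The structure of $G$. Each double line represents two edges.}
\label{fig:G}
\end{figure}

\begin{lemma}\label{lem:snark}
For each $i$, let $t_i$ be a vertex of $N_i$ incident with an edge of $\rho_{i-1}$. The graph obtained from $G$ by deleting $t_1$, $t_2$, and $t_3$ is uncolourable. In particular, $G$ is a snark that is not bicritical.
\end{lemma}

\begin{proof}
Suppose that this graph has a colouring. Extend it to the edges incident with the deleted vertices by using the colours missing at their other ends. We obtain compatible colourings of $H$, of the six forks, and of the multipoles $N_i-t_i$. By Lemma~\ref{lem:H}(i), some $\alpha_i$ is monochromatic. Lemma~\ref{lem:fork}(i) applied to $A_i$ shows that $\beta_i$ and $\gamma_i$ are monochromatic. The same lemma applied to $A_i'$ shows that $\lambda_i$ is monochromatic. Now $\beta_i$ and $\lambda_i$ contradict Lemma~\ref{lem:N}(i).
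\end{proof}

\begin{lemma}\label{lem:conn}
The cyclic connectivity of $G$ equals $6$.
\end{lemma}

\begin{proof}
Six edges separate $H$ from the cycles in the other blocks. Suppose that $V(G)$ is partitioned into sets $X$ and $Y$, each containing a cycle, with at most five edges between them. For a set $Z$ of vertices of a block $M$, let $\kappa(Z)$ be the number of links of $M$ with exactly one end in $Z$, and let $d(Z)$ be the number of dangling edges of $M$ incident with $Z$. Then $\delta(Z)=\kappa(Z)+d(Z)$.

Every block $M\ne H$ has at least ten vertices, since the Petersen graph is the only snark of girth at least $5$ with at most ten vertices and a fork with fewer than ten vertices would have to come from it. Such a fork is not solid: $P-[u,v]$ has four $5$-cycles, and no edge lies on all of them. So we can choose one of the sets $X\cap V(M)$ and $Y\cap V(M)$ with at least four vertices; denote the other one by $Z_M$. Applying \eqref{eq:solid} to the chosen set gives $\kappa(Z_M)+6-d(Z_M)\ge6$, that is,
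\begin{equation}\label{eq:move}
\kappa(Z_M)\ge d(Z_M).
\end{equation}
Hence moving $Z_M$ to the opposite side does not enlarge the cut. After doing this for all nine blocks other than $H$, we obtain a partition $(X^*,Y^*)$ that splits none of them and is crossed by at most five edges.

We claim that these nine blocks all lie on the same side. If not, assign $H$ to the side that contains at least two of $A_1,A_2,A_3$. This defines an edge cut of $\Gamma$, which has at least three edges, at most one of them incident with $H$. Each of its edges not incident with $H$ yields two edges of $G$ between $X^*$ and $Y^*$. If the cut contains $\alpha_i$, then $A_i$ is separated from some $A_j$. These two forks are joined by two disjoint paths of length $3$ through $H$, and each path contains a further edge between $X^*$ and $Y^*$. In total we have at least six edges, which proves the claim.

We may thus assume that all nine blocks lie in $X^*$. Then $Y$ is the union of the nine sets $Z_M$ and of the set $Z_H=Y\cap V(H)=Y^*$. As $\delta(Y^*)\le5$, we have $Z_H\ne V(H)$. Every non-empty set among these ten has $\kappa\ge2$. For $Z_H$ this holds because $H$ is a cycle, and for the others it follows from \eqref{eq:move} and $\kappa+d\ge3$. All the links counted here join $X$ to $Y$, so $Y$ meets at most two blocks.

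Write $Y=Z_1\cup Z_2$ accordingly, where $Z_2$ may be empty, and let $j\le2$ be the number of edges between $Z_1$ and $Z_2$. A cycle in $Y$ either lies in one block or uses both edges of a junction. In the latter case both parts have at least four vertices by (S2). So in either case we may assume that $\delta(Z_1)\ge6$. By (S2) we also have $|Z_2|\ge j$, whence $\delta(Z_2)\ge2j$ by \eqref{eq:solid}. Therefore $\delta(Y)=\delta(Z_1)+\delta(Z_2)-2j\ge6$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:critical}
For any six good forks, the graph $G$ is a strictly critical snark with cyclic connectivity $6$.
\end{theorem}

\begin{proof}
In view of Lemmas~\ref{lem:snark} and~\ref{lem:conn}, it remains to find an $f$-colouring of $G$ for every edge $f$. The construction is invariant under a cyclic shift of indices, so we may assume that $f$ is a link of $H$, $A_1$, $A_1'$, or $N_1$, or that it belongs to a junction with index~$1$.

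In each case we prescribe the flows through all junctions and then colour the blocks one at a time. Two steps recur, and we call them \emph{routine}. First, a fork with non-zero flow through its input is coloured by Lemma~\ref{lem:good}. This works whichever state the input has already received, including a state with a zero entry, provided that in the latter case both prescribed output flows are non-zero. Second, a block $N_i$ whose connectors have been coloured so that their flows are $a$, $b$, $c$ in some order is coloured by Lemma~\ref{lem:N}(iii). Routine steps are always performed in the order $A_i$, then $A_i'$, then $N_i$.

\paragraph{Case (i).} The edge $f$ is a link of $H$ or belongs to $\alpha_1$. Take an $f$-colouring of $H$ from Lemma~\ref{lem:H}(ii), and let $s_i$ be the flow through $\alpha_i$. Prescribe the flow $s_{i+2}$ through $\beta_i$ and $\rho_i$, the flow $s_{i+1}$ through $\gamma_i$, and the flow $s_i$ through $\lambda_i$. Each block then sees the three flows $a$, $b$, $c$, and all remaining steps are routine.

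\medskip

In the other cases we prescribe the flows through $(\alpha_i,\beta_i,\gamma_i,\lambda_i,\rho_i)$ as follows; the colour $g$ will be specified in Case (vi).
\[
\begin{array}{c|c|c|c}
\text{Case}&i=1&i=2&i=3\\ \hline
\text{(ii)}&(0,a,a,b,c)&(a,b,c,a,b)&(a,c,b,a,c)\\
\text{(iii)}&(0,0,0,c,c)&(a,b,c,a,b)&(a,c,b,a,c)\\
\text{(iv)}&(0,0,0,c,c)&(a,0,a,c,b)&(a,c,b,a,c)\\
\text{(v)}&(0,0,0,0,0)&(a,b,c,b,a)&(a,b,c,c,0)\\
\text{(vi)}&(0,g,g,g,0)&(a,b,c,b,a)&(a,b,c,c,0)
\end{array}
\]
We always start by giving $D_2$ and $D_3$ the state $(b,c)$ and colouring $A_2$, $A_2'$, $A_3$, $A_3'$, and $N_3$ by routine steps. The input of $A_1$ will turn out to be monochromatic, so that $H$ can be coloured at the very end by Lemma~\ref{lem:H}(iii). It remains to deal with $A_1$, $A_1'$, $N_1$, and $N_2$.

\paragraph{Case (ii).} The edge $f$ is a link of $A_1$ or belongs to $\gamma_1$. Apply Lemma~\ref{lem:fork}(iii) to $A_1$ with $s=a$. The steps for $A_1'$, $N_1$, and $N_2$ are routine.

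\paragraph{Case (iii).} The edge $f$ is a link of $A_1'$ or belongs to $\lambda_1$. Apply Lemma~\ref{lem:fork}(iii) to $A_1'$ with $s=c$. This makes $\gamma_1$ monochromatic. By Lemma~\ref{lem:fork}(ii), colour $A_1$ so that it agrees with $A_1'$ on $\gamma_1$ and $\beta_1$ has state $(c,c)$. The flows through $\lambda_1$ and $\rho_3$ are both $c$. Hence $N_1$ can be coloured by Lemma~\ref{lem:N}(iii) if $f$ is a link of $A_1'$, and by Lemma~\ref{lem:N}(iv) if $f$ belongs to $\lambda_1$. The step for $N_2$ is routine.

\paragraph{Case (iv).} The edge $f$ belongs to $\rho_1$. Treat $A_1'$ and $A_1$ as in Case (iii), and colour $N_1$ by Lemma~\ref{lem:N}(iii). At $N_2$, the junction $\rho_1$ has state $(0,c)$ or $(c,0)$, the junction $\beta_2$ is monochromatic, and the flow through $\lambda_2$ is $c$. Thus Lemma~\ref{lem:N}(iv) applies.

\paragraph{Case (v).} The edge $f$ is a link of $N_1$. The junction $\rho_3$ is already monochromatic. Take an $f$-colouring of $N_1$ from Lemma~\ref{lem:N}(ii) and permute its colours so that it agrees with $A_3'$ on $\rho_3$. By Lemma~\ref{lem:fork}(ii), colour $A_1'$ so that it agrees with $N_1$ on $\lambda_1$ and $\rho_1$ has state $(b,b)$. By the same lemma, colour $A_1$ in agreement with the states of $\beta_1$ and $\gamma_1$. The flows through $\beta_2$ and $\lambda_2$ are both $b$, so $N_2$ can be coloured by Lemma~\ref{lem:N}(iii).

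\paragraph{Case (vi).} The edge $f$ belongs to $\beta_1$. Take an $f$-colouring of $A_1$ from Lemma~\ref{lem:fork}(iii). By Lemma~\ref{lem:good}, extend it to $A_1'$ with zero flow through $\rho_1$. Permute the colours on $A_1$ and $A_1'$ so that $\rho_1$ has state $(b,b)$, and let $g$ be the resulting common flow through $\beta_1$, $\gamma_1$, and $\lambda_1$. Colour $N_2$ as in Case (v). At $N_1$, the junction $\beta_1$ has state $(0,g)$ or $(g,0)$, the junction $\rho_3$ is monochromatic, and the flow through $\lambda_1$ is $g$. An application of Lemma~\ref{lem:N}(iv) finishes the last case.
\end{proof}

It only remains to choose the forks.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The blocks $H$, $N_1$, $N_2$, and $N_3$ have $36$ vertices in total. With six copies of $B$, which is good by Lemma~\ref{lem:B}, the graph $G$ has order $36+6\cdot16=132$.

Every even $n>132$ can be written as $n=132+2j+8m$ with $1\le j\le4$ and $m\ge0$. Use one copy of $B_{5+2m}$, $j-1$ copies of $B_5$, and $6-j$ copies of $B$. These forks are good by Lemmas~\ref{lem:B} and~\ref{lem:Bk}, and the order of $G$ is
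\[
36+(18+8m)+18(j-1)+16(6-j)=n.
\]
In all cases, Theorem~\ref{thm:critical} shows that $G$ has the required properties.
\end{proof}

Theorem~\ref{thm:main} does not determine all orders of cyclically $6$-connected strictly critical snarks. An example of order below $118$ would solve the open problem mentioned in the introduction. Above that barrier, seven even orders remain undecided.

\begin{problem}
For which even $n$ with $118\le n\le130$ is there a cyclically $6$-connected strictly critical snark of order $n$?
\end{problem}

\end{document}
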